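\documentclass[prl,amsfonts,amsmath,twocolumn]{revtex4}
\usepackage{times}
\newcommand{\vol}{\mathop{\mathrm{vol}}}
\newcommand{\dist}{\mathop{\mathrm{dist}}}
\newcommand{\KAM}{\mathcal{K}}

\begin{document}

\title{Universal Bailout Embeddings, Recognition of Invariant Tori,
and the Exact Capture of KAM Orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We construct a smooth bailout embedding that provably carries almost every
initial condition of a Hamiltonian map onto a KAM torus in finite time. It
works in any dimension, whenever the tori have positive measure. It needs no
model of the map, and its perturbations are arbitrarily weak and cease after
capture. The construction rests on a test that recognizes smooth invariant
tori from the finite differences of a single orbit.
\end{abstract}

\maketitle

Weak perturbations suffice to hold a chaotic system on a periodic orbit
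\cite{OGY}, and delayed feedback can do so without a model \cite{pyragas}.
The KAM (Kolmogorov--Arnold--Moser) tori of a Hamiltonian system are a more
elusive target: they attract nothing, and they may occupy a minute fraction
of phase space. Guided by the motion of neutrally buoyant particles
\cite{babiano}, Cartwright, Magnasco, and Piro \cite{CMP} proposed to place
the system inside a larger one, a bailout embedding, from whose unwanted
orbits trajectories detach. On the strength of a linear stability argument
and simulations of the standard map, they concluded that KAM orbits become
global attractors. The idea was later extended to noisy and
three-dimensional systems, and its intermittency was studied \cite{later}.
Tori have also been created by altering the Hamiltonian \cite{ciraolo},
sought with weighted populations of trajectories \cite{tailleur}, and
diagnosed with weighted Birkhoff averages \cite{birkhoff}, while reachability
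has been proved for targets given in advance \cite{ouyang}. To our knowledge,
none of these methods has been proved to lead typical initial conditions to
the unknown tori of a given system.

In this Letter we give an embedding for which this can be proved. It is a
finite-dimensional, autonomous, deterministic map, as smooth as the original
system, of which it contains an exact copy. The controller needs no knowledge
of the system beyond a Lipschitz constant. We show that almost every
trajectory lands on a KAM torus, after which the control is identically zero.
The only hypothesis on the dynamics is that the tori have positive measure,
which is also necessary; nothing is assumed about the chaotic sea. The
principle of disturbing a system at random until it passes a test goes back
to Ashby \cite{ashby}. What we supply is a test that singles out KAM orbits,
and a smooth dynamics that applies it without false alarms.

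Let us first see why a new mechanism is needed. For a map $T$, the embedding
used in \cite{CMP} is
\begin{equation}
x_{n+1}=T(x_n)+\delta_n,\qquad
\delta_{n+1}=e^{-\lambda}\nabla T(x_n)\,\delta_n .
\label{gradient}
\end{equation}
Its Lyapunov exponents transverse to the slice $\delta=0$ are those of $T$
lowered by $\lambda$, so it responds to exponents and not to tori. Suppose
that $T$ is smooth and conservative, and that all its exponents vanish on an
invariant set of positive volume. For any $\lambda>0$, almost every point of
this set has a stable manifold transverse to the slice and of complementary
dimension. These manifolds form an absolutely continuous family
\cite{pughshub}, so their union has positive measure, as in the theory of
riddled basins \cite{riddled}. Now take a flow on the two-torus whose
multivalued Hamiltonian has incommensurable periods and nondegenerate
critical points, including a center. It consists of islands of periodic
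orbits and one ergodic sea \cite{arnold}. Its exponents vanish almost
everywhere, as for any area-preserving flow on a closed surface. For all but
countably many $t$, its time-$t$ map is ergodic on the sea. A typical orbit
there fills an open region but omits the islands, so it lies on no invariant
torus. For this map, and {\em for every} $\lambda>0$,
Eq.~(\ref{gradient}) sends a set of positive measure to the sea.

We work on a smooth, compact, connected manifold $M\subset\mathbb{R}^D$
without boundary, and write $|\cdot|$ for the maximum norm. Let $T$ be a
$C^1$ diffeomorphism of $M$, with Lipschitz constant $\Lambda$, that preserves
a smooth volume normalized to $\vol M=1$. Fix an integer $r\ge2$ and an
exponent $\tau>0$. By a {\em KAM torus} we mean the image of an embedding $h$
of $Z=\mathbb{T}^k\times\mathbb{Z}_p$ in $M$, with $r-1$ Lipschitz
derivatives, such that
\begin{equation}
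T(h(z))=h(z+\alpha),\qquad
\inf_{\ell\ge1}\ell^{\tau}\dist(\ell\alpha,0)>0,
\label{kam}
\end{equation}
where the multiples of $\alpha$ are dense in $Z$. The factor $\mathbb{Z}_p$
allows for island chains. We call the union of all these tori $\KAM$.

For a smooth symplectic map in $2d$ dimensions the natural choice is
$\tau=2/(2d-1)$. Since $\tau>1/d$, almost every frequency vector satisfies
Eq.~(\ref{kam}), and the KAM theorem \cite{poschel} gives $\vol\KAM>0$
whenever there is a nonresonant elliptic periodic orbit with nondegenerate
twist. Since $(d-1)\tau<1$, Dirichlet's theorem excludes $k<d$, and for $k=d$
Khintchine's transference principle turns Eq.~(\ref{kam}) into the usual
power-law bound on small divisors \cite{cassels}.

Our test compares finite differences. Given points $y_0,\dots,y_r$, put
$\Delta^qy=\sum_{j=0}^q(-1)^{q-j}\binom{q}{j}y_j$. We say that they
{\em pass} at lag $\ell$ and strictness $\kappa$ if
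\begin{equation}
|\Delta^1y|\ge\kappa\ell^{-\tau},\qquad
\kappa|\Delta^qy|\le|\Delta^1y|^q\quad(2\le q\le r).
\label{test}
\end{equation}
Let $\KAM_\kappa$ be the set of $x$ for which the points $y_j=T^{n+j\ell}x$
pass for all $n\ge0$ and $\ell\ge1$. It is closed and forward invariant, and
grows as $\kappa$ decreases. On a KAM torus $|\Delta^1y|$ is comparable to
$\dist(\ell\alpha,0)$, and Taylor's formula bounds $|\Delta^qy|$ by a
multiple of the $q$th power of this distance. Hence every KAM torus lies in
some $\KAM_\kappa$ with $\kappa>0$. The converse is our criterion:

{\em For almost every $x\in M$, if the $\omega$-limit set of $x$ lies in
$\KAM_\kappa$ for some $\kappa>0$, then $x$ lies on a KAM torus.}

In particular $\KAM$ and $\bigcup_{\kappa>0}\KAM_\kappa$ differ by a null
set. The nearest result we know is a characterization of almost periodic
sequences by their return times \cite{hostmaass}, which does not address
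dimension or smoothness.

To prove the criterion, recall that by the ergodic decomposition almost every
$x$ is generic for an ergodic measure $\mu$ whose support $X$ contains $x$.
This support is part of the $\omega$-limit set, so $X\subset\KAM_\kappa$. The
Kronecker factor of $\mu$ is a rotation by an element $\alpha$, with dense
multiples, of a compact metrizable abelian group $Z$. Let
$\mu=\int\mu_z\,dz$ be the disintegration over it, with $dz$ the Haar
measure. Furstenberg \cite{furstenberg} proved that
\begin{gather}
\lim_{n\to\infty}\frac1n\sum_{\ell=1}^n
\int f(x,T^\ell x,T^{2\ell}x)\,d\mu=\int_Z\Phi(t)\,dt,
\label{furst}\\
\Phi(t)=\int_Z dz\int f\,d(\mu_z\times\mu_{z+t}\times\mu_{z+2t}),\nonumber
\end{gather}
when $f$ is a product of three bounded functions of one variable. For such
$f$ the function $\Phi$ is continuous, because translation is continuous in
$L^1(Z)$. Both facts extend to all continuous $f$ on $X^3$ by uniform
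approximation. We take
$$
f=\max\{0,\ \kappa|y_0-2y_1+y_2|-|y_1-y_0|^2\}.
$$
The left side of Eq.~(\ref{furst}) vanishes, and therefore $\Phi(0)=0$. So,
for almost every $z$, the function $f$ vanishes on all triples from the
support of $\mu_z$. Choosing $y_0=y_1$ forces $y_2=y_0$, so this support is a
single point $h(z)$. Thus $h$ inverts the factor map, and
$T(h(z))=h(z+\alpha)$ almost everywhere.

So far $h$ is only measurable. Write $\Delta_th(z)=h(z+t)-h(z)$. By
Eq.~(\ref{test}), for almost every $z$,
\begin{equation}
\kappa|\Delta_t^qh|\le|\Delta_th|^q\qquad(2\le q\le r).
\label{htest}
\end{equation}
This holds at first for $t=\ell\alpha$, and then for every $t$ by continuity
of translation. Since $\Delta_{2t}h=2\Delta_th+\Delta_t^2h$, we have
\begin{equation}
\bigl|\,|\Delta_{2t}h|-2|\Delta_th|\,\bigr|\le|\Delta_th|^2/\kappa .
\label{double}
\end{equation}
In particular $|\Delta_{2t}h|\ge\frac32|\Delta_th|$ wherever
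$|\Delta_th|\le\kappa/2$.

We show next that $h$ is continuous. Choose a set $A\subset Z$ of positive
measure on which $h$ is within $\eta=\kappa/20$ of a constant, and let
$$
G(z)=\int_Z 1_A(z')\,1_A(2z'-z)\,dz' .
$$
The closed subgroup $2Z$ has index at most two, because
$Z=2Z\cup(\alpha+2Z)$. Doubling therefore takes Haar measure to a measure of
bounded density, and $G$ is continuous. Its integral is positive, so
$U=\{G>0\}$ is open and not empty. For almost every $z\in U$ we can apply
Eq.~(\ref{htest}) with $q=2$ to a progression $2z'-z,\,z',\,z$ whose first
two terms are in $A$. It places $h(z)$ within $3\eta+4\eta^2/\kappa<4\eta$ of
the constant. The essential oscillation of $h$ on $U$ is thus less than
$\kappa/2$.

Take a nonempty open set $U'$ and a neighborhood $O$ of zero with
$U'+O\subset U$. If $t,2t,\dots,2^it\in O$, Eq.~(\ref{double}) gives
$|\Delta_th|\le(2/3)^i\kappa/2$ almost everywhere on $U'$. Finitely many
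translates $U'+n\alpha$ cover $Z$, and $h(z+n\alpha)=T^n(h(z))$. Hence
$\rho(t)=\|\Delta_th\|_\infty$ tends to zero with $t$. After a change on a
null set $h$ is continuous, the relations above hold everywhere, and
$h(Z)=X$. It is also injective. Indeed, if $h(z+t)=h(z)$ at one point, then
iterating $T$ gives $\Delta_th\equiv0$, and this implies $t=0$ because $h$
inverts the factor map.

The remaining step is in the spirit of Gleason's work on Lie groups
\cite{gleason}. On the neighborhood of zero where $\rho\le\kappa/2$ we have
$\rho(2t)\ge\frac32\rho(t)$, so this neighborhood contains no nontrivial
subgroup. A compact abelian group with such a neighborhood is the product of
a finite-dimensional torus and a finite group. The latter is cyclic here,
since $\alpha$ has dense multiples, and so
$Z=\mathbb{T}^k\times\mathbb{Z}_p$. For $t$ in a small ball about zero,
$\rho(2^{-i}t)\le(2/3)^i\kappa/2$, and Eq.~(\ref{double}) gives
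$$
\left|\frac{|\Delta_{2^{1-i}t}h(z)|}{2|\Delta_{2^{-i}t}h(z)|}-1\right|
\le\frac14\left(\frac23\right)^i\qquad(t\ne0,\ i\ge1).
$$
The errors are summable, so $2^i|\Delta_{2^{-i}t}h(z)|$ is within a fixed
factor of $|\Delta_th(z)|$. When $t$ is in the outer half of the ball, the
latter is bounded away from zero and infinity. Consequently $h$ is
bi-Lipschitz. Equation (\ref{htest}) now yields $|\Delta_t^qh|=O(|t|^q)$
uniformly in $z$. The distributional derivatives of $h$ of order $q\le r$
along any direction are therefore bounded, and by polarization so are the
mixed ones. Thus $h$ is an embedding with $r-1$ Lipschitz derivatives.
Finally, the first inequality in Eq.~(\ref{test}) gives the arithmetic
condition in Eq.~(\ref{kam}). The criterion is proved.

We now turn the test into a dynamical system. Besides $x$, its variables are
a bailout amplitude $u$, the strictness $\kappa$, a shift register with cells
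$(y_j,s_j,\nu_j)$ for $0\le j\le r$, and a driving phase
$\theta=(\varphi,\xi)\in\mathbb{T}\times\mathbb{T}^D$. Each cell holds a
sample $y_j$, a time stamp $s_j$, and a flag $\nu_j$. The samples range over
a cube containing $M$ and the origin, and $u,\kappa,s_j,\nu_j\in[0,1]$. With
primes denoting the next iterate, the embedding is
\begin{equation}
\begin{aligned}
x'&=\Pi\bigl(T(x)+\varepsilon u\sin2\pi\xi\bigr),\\
u'&=[1-g\,\chi(u)]\tanh(2u+\nu_0\cdots\nu_r W),\\
\kappa'&=(1-u/2)\kappa,\\
y_j'&=(1-a)y_j+a\,y_{j+1},\\
s_j'&=[(1-a)s_j+a\,s_{j+1}]/2,\\
\nu_j'&=c\,\nu_j+b\,\nu_{j+1},\\
\theta'&=m\theta \bmod 1,
\end{aligned}
\label{embedding}
\end{equation}
where $(y_{r+1},s_{r+1},\nu_{r+1})$ stands for $(x,1,1)$. The sine acts on
each component, and $\Pi$ is the orthogonal projection onto $M$. The strength
$\varepsilon>0$ is any number small enough for $\Pi$ to be smooth within
distance $\varepsilon$ of $M$, and $m$ is a large multiple of 8. The smooth
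step $\chi$ has values in $[0,1]$, vanishes for $u\le1/4$, and equals one
exactly for $u\ge1/2$.

The gates $a,b,c,g$ are smooth functions of $\theta$, with values in $[0,1]$,
that vanish at $\theta=0$ and obey
\begin{equation}
\begin{gathered}
b>0\Rightarrow a=1,\qquad c>0\Rightarrow a=0,\\
g>0\Rightarrow b=c=0\text{ and }\min_i|\cos2\pi\xi_i|\ge1/2 .
\end{gathered}
\label{gates}
\end{equation}
They define three operations. For $\varphi\in[\frac18,\frac28)$ we set $b=1$,
and the register {\em samples} $x$. For $\varphi\in[\frac38,\frac48)$ we set
$c=1$, and it {\em holds}. For $\varphi\in[\frac58,\frac68)$ and
$\xi\in\Xi=[\frac38,\frac58)^D$ we set $g=1$, and call this a {\em release}.
Ordinary bump functions meet all these requirements.

The detector $W(y,s,\kappa)\ge0$ is smooth. It is positive exactly where, for
some integer $\ell\ge1$, the samples fail Eq.~(\ref{test}) and
\begin{equation}
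2^{\ell-1}s_j<s_{j+1}<2^{\ell+1}s_j\qquad(0\le j<r).
\label{stamps}
\end{equation}
These conditions define an open set, so such a function exists. A failed test
thus seeds $u$, which grows and shakes the trajectory loose. Meanwhile the
test is relaxed, so that $\kappa$ needs no tuning. The slice on which all the
added variables vanish is invariant, and the dynamics on it is $T$.

Our main result is the following. {\em Let $m$ exceed a threshold that
depends on $T$ only through $\Lambda$. Draw $\theta_0$ uniformly, and give the
other variables any initial values with $u_0>0$ and $\kappa_0>0$. Then:}

(i) {\em If $\vol\KAM>0$, there is almost surely a time $n_0$ such that
$u_n=0$ for all $n\ge n_0$ and $x_{n_0}$ lies on a KAM torus.}

(ii) {\em If $\vol\KAM=0$, the control almost surely never ceases.}

(iii) {\em A measurable invariant subset of $\KAM$ captures the trajectory
with positive probability if and only if it has positive volume.}

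(iv) {\em For every $\bar\kappa\in(0,1]$, the mean total control obeys
\begin{equation}
\Bigl\langle\sum_{n\ge0}u_n\Bigr\rangle\le
C\left(\ln\frac1{\bar\kappa}+\frac1{\vol\KAM_{\bar\kappa}}\right),
\label{cost}
\end{equation}
where $C$ depends only on $M$, its volume form, and $\varepsilon$.}

By Fubini's theorem, (i) holds for Lebesgue almost every point of the
enlarged space. By (iii), no island carrying a positive volume of tori is
missed.

We begin the proof by excluding false alarms. Suppose that all flags vanish
at time $n_1$. By Eq.~(\ref{gates}), a flag can become or remain positive
only through an exact shift or an exact hold. By induction, a cell with
$\nu_j>0$ at a later time $n$ contains $y_j=x_{t_j}$ and $s_j=2^{t_j-n}$ for
some integer $t_j\in[n_1,n)$. If all flags are positive, Eq.~(\ref{stamps})
says precisely that $t_{j+1}-t_j=\ell$. Suppose also that at time $n_1$ we
have $u=0$ and $x\in\KAM_\kappa$. As long as $u=0$, the point $x$ follows $T$
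and $\kappa$ is constant, so $\nu_0\cdots\nu_rW=0$ and $u$ vanishes at the
next step too. Such a state therefore keeps $u=0$ forever, whatever the
phase does. We call it {\em locked}.

The phase acts as a source of noise, although it is deterministic. Call the
set of $\theta_0$ that share their first $n$ digits in base $m$ a {\em cube
of generation $n$}. On it, $\theta_n$ is a coordinate, uniformly distributed
in $[0,1)^{D+1}$. Collect the other variables in a vector $w$, so that
$w'=F(w,\theta)$. Let $L\ge\Lambda$ bound the norms of $\partial_wF$ and
$\partial_\theta F$. It can be chosen independent of $m$, and dependent on
$T$ only through $\Lambda$. The slopes
$\sigma_n=\sup\|\partial w_n/\partial\theta_n\|$ satisfy $\sigma_0=0$ and
$\sigma_{n+1}\le L(\sigma_n+1)/m$. Our condition on $m$ is that $m>L$ and
that the resulting bound $\sigma$ be small:
\begin{equation}
\sigma_n\le\sigma=\frac{L}{m-L}\le
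\frac{\varepsilon}{25(\Lambda+2\varepsilon)}<\frac1{50}.
\label{slope}
\end{equation}
In particular, $w_n$ varies by at most $\sigma$ on a cube of generation $n$.

Consider such a cube $Q$ on which $u_n\ge1/5$ throughout, and let
$\bar x,\bar u$ be the values of $x_n,u_n$ at any one of its points. Fix
$\varphi_n$, and use $v=\sin2\pi\xi_n$ as a coordinate on $\Xi$. It covers the
cube $|v|<1/\sqrt2$, and $\|\partial\xi_n/\partial v\|<1/4$. The argument of
$\Pi$ in Eq.~(\ref{embedding}) is
$T(\bar x)+\varepsilon\bar u\,[v+R(v)]$, where
$$
R=\frac{T(x_n)-T(\bar x)}{\varepsilon\bar u}+\frac{u_n-\bar u}{\bar u}\,v .
$$
By Eq.~(\ref{slope}), both $|R|$ and $\|\nabla R\|$ are at most
$5\sigma(\Lambda+2\varepsilon)/\varepsilon\le1/5$. By the contraction
principle, $v+R(v)$ is injective and covers the cube of radius $1/2$. The
argument of $\Pi$ therefore covers the cube of radius $\varepsilon/10$ about
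$T(\bar x)$, and its Jacobian with respect to $\xi_n$ is at most
$(8\varepsilon)^D$. After projection, $x_{n+1}$ has a density bounded below on
the part of $M$ within $\varepsilon/20$ of $T(\bar x)$. The bound depends
only on $M$, its volume form, and $\varepsilon$, as will the constants
$c_1$, $c_2$, and $N$ below.

Volume preservation spreads this local bound over all of $M$. Take a finite
smooth partition of unity $\{\psi_i\}$ whose supports have diameter less than
$\varepsilon/20$. Let $B$ be the integral operator with kernel
$$
\beta(x,x')=\sum_i\psi_i(x)\psi_i(x')\Big/\!\int\psi_i ,
$$
and put $Pf=(Bf)\circ T$. Let $H$ be either the event that step $n$ is a hold
with $\xi_n\in\Xi$, or the event that it is a release. The density bound says
that for $f\ge0$
\begin{equation}
\langle 1_H\,f(x_{n+1})\rangle_Q\ge c_1\,Pf(\bar x),\qquad c_1>0,
\label{onestep}
\end{equation}
where the average is over $Q$. The operator $B$ is Markov, symmetric,
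positive semidefinite, and of finite rank. Moreover,
$$
\int f\,(f-Bf)=\tfrac12\iint\beta(x,x')\,[f(x)-f(x')]^2
$$
vanishes only for constant $f$, since $M$ is connected. Hence $B$ has norm
$\gamma<1$ on the functions of zero mean in $L^2$. So does $P$, because
composition with $T$ is an isometry that preserves the mean. Using the bound
on $\beta$ in the first and last steps, we find
$$
\Bigl\|P^Nf-\int f\Bigr\|_\infty\le(\max\beta)^2\gamma^{N-2}\|f\|_1 .
$$
We can thus fix $N\ge3$ such that $P^Nf\ge\frac12\int f$ for all $f\ge0$.

Starting from $Q$, consider $N-1$ holds with $\xi\in\Xi$ followed by a
release. Each of these events is decided by one digit, since 8 divides $m$.
During a hold $u'\ge\tanh2u$, so $u$ stays above $1/5$, and exceeds $1/2$
from the second step on. The release then sets $u$ and all flags to zero. We
may apply Eq.~(\ref{onestep}) at each step, working backward from the last,
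because it holds for the value of $\bar x$ at every point of the cube. For
any measurable $E\subset M$, and with $c_2=c_1^N/2$, this gives
\begin{equation}
\mathrm{Prob}\,(x\in E,\,u=0,\,\nu=0\text{ at }n+N\mid Q)\ge c_2\vol E .
\label{capture}
\end{equation}

We can now show that the control ceases. Suppose that $\vol\KAM>0$, and take
any $\bar\kappa\in(0,1]$ with $\vol\KAM_{\bar\kappa}>0$. Say that there is an
{\em alarm} at time $n$ if $u_n\ge1/4$ somewhere on the cube of generation
$n$ containing $\theta_0$. This depends only on the first $n$ digits, and it
implies $u_n\ge1/5$ on the whole cube. Each alarm multiplies $\kappa$ by at
most $9/10$, so $\kappa\le\bar\kappa$ after
$J_0=\lceil\ln(1/\bar\kappa)/\ln(10/9)\rceil$ of them. By
Eq.~(\ref{capture}), each further alarm leads to a locked state $N$ steps
later with conditional probability at least
$p_*=c_2\vol\KAM_{\bar\kappa}$. A locked state raises no alarms. Applying
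this at every $N$th alarm, we find that their total number $J$ satisfies
$$
\mathrm{Prob}\,(J>J_0+iN)\le(1-p_*)^i,\qquad
\langle J\rangle\le J_0+N/p_* .
$$
If $0<u<1/4$, then $u'\ge\tanh2u\ge3u/2$. A run of such values is therefore
finite, ends in an alarm, and adds at most $3/4$ to $\sum u_n$. Hence almost
surely $u_n=0$ from some time on, and $\sum u_n\le2J$. This proves (iv).

It remains to identify the final orbit, and for this we make no assumption on
$\KAM$. Fix $n_0\ge1$, and let $\Omega$ be the set of $\theta_0$ for which
$u_{n_0-1}>0$ and $u_n=0$ for all $n\ge n_0$. Since $u_0>0$, these sets
account for every trajectory on which the control ceases. On $\Omega$ we have
$g\chi(u)=1$ at time $n_0-1$, so at that time $u\ge1/2$ and
$|\cos2\pi\xi_i|\ge1/2$ for all $i$. Differentiate the argument of $\Pi$ with
respect to $\xi_{n_0-1}$. The result is a diagonal matrix with entries of
modulus at least $\pi\varepsilon/2$, plus a matrix of norm at most
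$(\Lambda+\varepsilon)\sigma\le\varepsilon/25$, and so it is invertible. Thus
$\theta_0\mapsto x_{n_0}$ is a submersion at every point of $\Omega$. It
follows that on $\Omega$ the point $x_{n_0}$ almost surely avoids any given
null set, in particular the one excluded by our criterion.

For almost every $\theta_0\in\Omega$, the fraction of its cube of generation
$n$ occupied by $\Omega$ tends to one. We claim that for such $\theta_0$ the
$\omega$-limit set of $x_{n_0}$ lies in $\KAM_{\kappa_{n_0}}$. If not, this
invariant set contains a point $x^*$ such that the points $T^{j\ell}x^*$ fail
the test at some lag $\ell$. Let $n\to\infty$ along times for which
$x_n\to x^*$. Within the cube of generation $n$, the phases that sample at
times $n,n+\ell,\dots,n+r\ell$ and hold in between make up the fixed fraction
$8^{-r\ell-1}$. For large $n$ one of them, $\tilde\theta_0$, belongs to
$\Omega$. By Eq.~(\ref{slope}) the two states $w$ differ at time $n_0$ by at
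most $\sigma m^{n_0-n}$, and neither trajectory is perturbed afterward. Hence
$$
|\tilde\kappa_n-\kappa_{n_0}|\le\sigma m^{n_0-n},\qquad
|\tilde x_n-x_n|\le\sigma(\Lambda/m)^{n-n_0},
$$
and both bounds tend to zero. At time $n+r\ell+1$ the second trajectory has
all flags equal to one, $s_{j+1}=2^\ell s_j>0$, and
$y_j=T^{j\ell}\tilde x_n$. Failure is an open condition, so $W>0$ for large
$n$, and $u$ becomes positive at the next step. This contradicts
$\tilde\theta_0\in\Omega$, and establishes the claim.

Since $\kappa_{n_0}>0$, the criterion shows that $x_{n_0}\in\KAM$ almost
surely on $\Omega$. This completes (i). As null sets are avoided, it also
gives (ii) and one direction of (iii). For the other, let $E\subset\KAM$ have
positive volume, and choose $\bar\kappa>0$ with
$\vol(E\cap\KAM_{\bar\kappa})>0$. A long enough initial run of holds makes
$u\ge1/5$ and $\kappa\le\bar\kappa$ on a whole cube. By Eq.~(\ref{capture}),
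the trajectory then locks in $E\cap\KAM_{\bar\kappa}$ with positive
probability. The proof is complete.

The result covers the standard map, with $M=\mathbb{T}^2\subset\mathbb{R}^4$,
at every nonlinearity for which it has a positive area of KAM circles. It
also accommodates the conservation of energy in an autonomous Hamiltonian
flow. We take for $M$ a compact, connected, regular energy surface with its
Liouville measure, and for $T$ the time-one map. The projection $\Pi$ keeps
each perturbation on this surface, so the energy is conserved exactly
throughout the search.

The attraction we have obtained is of the measure-theoretic kind introduced
by Milnor \cite{milnor}. It is not Lyapunov stability: disturbing $u$ after
capture starts a new search. No embedding can make a proper compact invariant
subset of the original phase space asymptotically stable, since volume is
conserved on the slice; nor can it capture every initial condition, since the
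slice retains the chaotic orbits. Equation (\ref{cost}) scales inversely with
the volume of the target, as does blind sampling, and its constant may be
very large. It bounds the control spent and not the waiting time, for an
orbit may imitate a torus for a long while before it fails. We have also
assumed exact arithmetic and the freedom to perturb $x$ in every direction.

We have shown that the goal set for bailout embeddings, that of reaching KAM
orbits from typical initial conditions without knowing where they are, can be
met for every smooth conservative map of a closed connected manifold that has
a positive measure of them. The gradient embedding does not achieve this in
general, because Lyapunov exponents cannot tell a torus from a weakly chaotic
sea. Finite differences can, and a finite memory suffices to apply them. With
that memory, an arbitrarily weak feedback finds a torus with probability one,
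and then leaves the system to its own dynamics.

\begin{thebibliography}{99}
\bibitem{OGY} E. Ott, C. Grebogi, and J. A. Yorke, Phys. Rev. Lett. {\bf 64},
1196 (1990).
\bibitem{pyragas} K. Pyragas, Phys. Lett. A {\bf 170}, 421 (1992).
\bibitem{babiano} A. Babiano, J. H. E. Cartwright, O. Piro, and
A. Provenzale, Phys. Rev. Lett. {\bf 84}, 5764 (2000).
\bibitem{CMP} J. H. E. Cartwright, M. O. Magnasco, and O. Piro, Phys. Rev. E
{\bf 65}, 045203(R) (2002); arXiv:nlin/0111005.
\bibitem{later} J. H. E. Cartwright, M. O. Magnasco, and O. Piro,
arXiv:nlin/0111008; J. H. E. Cartwright, M. O. Magnasco, O. Piro, and
I. Tuval, Phys. Rev. Lett. {\bf 89}, 264501 (2002); Phys. Rev. E {\bf 68},
016217 (2003).
\bibitem{ciraolo} G. Ciraolo, C. Chandre, R. Lima, M. Vittot, and M. Pettini,
Celest. Mech. Dyn. Astron. {\bf 90}, 3 (2004).
\bibitem{tailleur} J. Tailleur and J. Kurchan, Nature Phys. {\bf 3}, 203
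(2007).
\bibitem{birkhoff} S. Das and J. A. Yorke, Nonlinearity {\bf 31}, 491 (2018);
E. Sander and J. D. Meiss, Physica D {\bf 411}, 132569 (2020).
\bibitem{ouyang} Z. Ouyang, J. Liu, and E. Mallada, arXiv:2604.17213.
\bibitem{ashby} W. R. Ashby, {\em Design for a Brain} (Chapman and Hall,
London, 1952).
\bibitem{pughshub} C. Pugh and M. Shub, Trans. Am. Math. Soc. {\bf 312}, 1
(1989).
\bibitem{riddled} J. C. Alexander, J. A. Yorke, Z. You, and I. Kan, Int. J.
Bifurcation Chaos {\bf 2}, 795 (1992).
\bibitem{arnold} V. I. Arnol'd, Funct. Anal. Appl. {\bf 25}, 81 (1991).
\bibitem{poschel} J. P\"oschel, Commun. Pure Appl. Math. {\bf 35}, 653
(1982).
\bibitem{cassels} J. W. S. Cassels, {\em An Introduction to Diophantine
Approximation} (Cambridge University Press, 1957).
\bibitem{hostmaass} B. Host and A. Maass, Bull. Soc. Math. France {\bf 135},
367 (2007).
\bibitem{furstenberg} H. Furstenberg, J. Anal. Math. {\bf 31}, 204 (1977).
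For an exposition see B. Kra, {\em Ergodic methods in additive
combinatorics}, in CRM Proc. Lecture Notes {\bf 43} (2007).
\bibitem{gleason} A. M. Gleason, Ann. Math. {\bf 56}, 193 (1952).
\bibitem{milnor} J. Milnor, Commun. Math. Phys. {\bf 99}, 177 (1985).
\end{thebibliography}

\end{document}
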